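\documentclass[reqno]{amsart}

\usepackage{cite,amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\lsub}{\prec\!\prec_{\log}}
\newcommand{\tf}{\preceq_{\mathrm{TF}}}

\title[Commutative models for sums of operators]{Commutative models for sums of operators and the Kalton--Sukochev theorem for $p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For positive matrices $A_1,\dots,A_n$ we find permutations $\pi_i$ such that every eigenvalue $\lambda_t(\sum_i A_i)$ differs from $\sum_i\lambda_{\pi_i(t)}(A_i)$ by at most $\lambda_t(\bigoplus_i A_i)$. This bound is sharp, and the upper estimate extends to arbitrary $\tau$-measurable operators. It follows that every symmetric $p$-norm, $0<p<1$, satisfies $\|\sum_i x_i\|^p\le2\sum_i\|x_i\|^p$ on operators, with no convexity or Fatou assumption. The constant $2$ is the best one independent of $p$, and the constant $1$ fails for every $p<1$. We also give every symmetric $p$-Banach function space an equivalent $p$-norm which is monotone with respect to logarithmic submajorization and remains a $p$-norm over every semifinite von Neumann algebra.
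\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a symmetric function space on $(0,\infty)$. As in \cite{KPS}, the Fatou property is not assumed, and we also allow $E$ to be only quasi-normed. For a semifinite von Neumann algebra $(\M,\tau)$, the space $E(\M,\tau)$ consists of the $\tau$-measurable operators $x$ whose singular value function $\mu(x)$ lies in $E$, with $\|x\|_E=\|\mu(x)\|_E$. Products in $E(\M,\tau)$ are controlled by logarithmic submajorization \cite{DDSZ}, and sums are classically controlled by Hardy--Littlewood submajorization. Answering a question from \cite{DDSZ}, Huang \cite{Huang} constructed a symmetric norm which is monotone for the first order but not for the second. So a good theory of products does not by itself give the classical control of sums.

For norms, sums are nevertheless well understood. Von Neumann \cite{vN} proved that a symmetric norm on $\mathbb C^d$ induces a norm on matrices. Kalton and Sukochev \cite{KS} proved that every symmetric norm induces a norm on $E(\M,\tau)$. Their proof rests on averaging, and hence on local convexity.

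Without local convexity the two sides of the theory are unequal. Every symmetric quasi-Banach space is closed under logarithmic submajorization, by Kalton \cite{Kalton} and Fack \cite{Fack}. Huang, Sukochev, Xu, and Zhu \cite[Theorem~3.9]{HSXZ} recently obtained an equivalent logarithmically monotone quasi-norm on every symmetrically quasi-normed function space. For sums, Sukochev \cite{Suk} proved that $E(\M,\tau)$ is a quasi-Banach space whenever $E$ is. However, if $E$ is $p$-normed, the standard estimate $\mu(nt;\sum_{i\le n}x_i)\le\sum_{i\le n}\mu(t;x_i)$ gives only $\|\sum x_i\|_E^p\le n\sum\|x_i\|_E^p$. This leaves the basic question:
\begin{quote}
If $E$ is $p$-normed, $0<p<1$, is $E(\M,\tau)$ $p$-normable with the same exponent $p$?
\end{quote}
Symmetric $p$-normed spaces were studied by Popa \cite{Popa}. The answer is positive for $L_p$ \cite{Rotfeld,FK} and under lattice $p$-convexity assumptions \cite{Xu}. Such assumptions already exclude weak $L_p$, and we know of no earlier general answer, even for sequence spaces.

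We answer the question by showing that a sum of operators is close to a sum of functions with the same distributions. Our argument combines three known ideas: the eigenvalue inequalities of Thompson and Freede \cite{TF}, the greedy algorithm of Edmonds \cite{Edmonds}, and rounding by dimension counting, as in the Shapley--Folkman lemma (see \cite{MT}) and the scheduling theorem of Lenstra, Shmoys, and Tardos \cite{LST}.

Write $\lambda_1(A)\ge\lambda_2(A)\ge\cdots$ for the eigenvalues of a positive matrix, $f^*$ for the decreasing rearrangement of $|f|$, and $\Omega=(0,\infty)\times(0,1)$. Our first main result is the following.

\begin{theorem}\label{thm:model}
Let $n,N\ge1$ be integers.
\begin{enumerate}
\item For positive semidefinite $d\times d$ matrices $A_1,\dots,A_n$, there are permutations $\pi_{ik}$ of $\{1,\dots,d\}$ such that
\[
 \Big|\lambda_t\Big(\sum_{i=1}^nA_i\Big)-\frac1N\sum_{k=1}^N\sum_{i=1}^n\lambda_{\pi_{ik}(t)}(A_i)\Big|
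 \le\frac1N\,\lambda_t\Big(\bigoplus_{i=1}^nA_i\Big)\qquad(1\le t\le d).
\]
\item For $\tau$-measurable operators $x_1,\dots,x_n$, there are functions $f_{ik}\ge0$ on $\Omega$ with $f_{ik}^*\le\mu(x_i)$ such that, almost everywhere,
\begin{equation}\label{eq:model}
 \mu\Big(t;\sum_{i=1}^nx_i\Big)\le\frac1N\sum_{k=1}^N\sum_{i=1}^nf_{ik}(t,\omega)+\frac1N\,\mu\Big(t;\bigoplus_{i=1}^nx_i\Big).
\end{equation}
If $\M=B(H)$ with its standard trace, the same holds for the sequences of singular values, with sequences $f_{ik}$.
\end{enumerate}
For every $N$, the coefficient $1/N$ of the last term is best possible.
\end{theorem}

The exact possibilities for the eigenvalues of a sum are described by Horn's recursive list of inequalities \cite{Fulton}. For $N=1$, part (1) says that every solution of Horn's problem is near a diagonal one. The error has no factor depending on $d$ or $n$, and it decays with $t$. This decay is what makes the estimate usable in every symmetric space. Indeed, the last term of \eqref{eq:model} is itself a commutative sum, namely the disjoint one. Hence, for any symmetric quasi-norm with quasi-triangle constant $C$,
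\[
 \Big\|\sum_ix_i\Big\|_E\le2C\sup\Big\{\Big\|\sum_if_i\Big\|_E:\ f_i^*\le\mu(x_i)\Big\}.
\]
Thus every upper bound for a sum of functions in terms of their distributions passes to operators, at the cost of the factor $2C$.

Let $\kappa_p$ be the least constant such that
\[
 \|x_1+\dots+x_n\|_E^p\le\kappa_p\big(\|x_1\|_E^p+\dots+\|x_n\|_E^p\big)
\]
for all symmetric $p$-normed function spaces $E$, all $(\M,\tau)$, all $n$, and all $x_i\in E(\M,\tau)$.

\begin{theorem}\label{thm:p}
For $0<p\le1$,
\begin{equation}\label{eq:kappa}
 2^{1-p}\le\kappa_p\le\inf_{N\in\mathbb N}\frac{N+1}{N^p}\le2.
\end{equation}
The same bounds hold for symmetric $p$-normed sequence spaces and the associated ideals in $B(H)$. In particular, these ideals and the spaces $E(\M,\tau)$ are $p$-normable.
\end{theorem}

For $p=1$ this recovers the triangle inequality of Kalton and Sukochev. We have $\kappa_p\to1$ as $p\to1$ and $\kappa_p\to2$ as $p\to0$; we do not determine the exact value in between. The lower bound comes from matrices, so the literal analogue of von Neumann's theorem is false for every $p<1$. Our last result shows that a single renorming of $E$ repairs this and gives logarithmic monotonicity at the same time.

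\begin{theorem}\label{thm:renorm}
Let $E$ be a symmetric $p$-Banach function space, $0<p<1$. There is a symmetric $p$-norm $\|\cdot\|_\circ$ on $E$ with $\|f\|_\circ^p\le\|f\|_E^p\le32\|f\|_\circ^p$ and the following properties.
\begin{enumerate}
\item If $v\in E$ and $u\lsub v$, then $u\in E$ and $\|u\|_\circ\le\|v\|_\circ$.
\item For every $(\M,\tau)$ and all $x_1,x_2\in E(\M,\tau)$,
\[
 \|\mu(x_1+x_2)\|_\circ^p\le\|\mu(x_1)\|_\circ^p+\|\mu(x_2)\|_\circ^p.
\]
\end{enumerate}
\end{theorem}

For this $p$-norm, the triangle inequality and all inequalities that come from logarithmic submajorization, such as those of Weyl and Araki--Lieb--Thirring \cite{DDSZ}, hold with constant $1$.

\section{Preliminaries}

Let $S(0,\infty)$ be the space of measurable functions $f$ for which $f^*$ is finite on $(0,\infty)$. A \emph{decreasing function} will mean a finite, nonnegative, nonincreasing, right-continuous function on $(0,\infty)$. For decreasing functions $a_i$, we write $a_1\oplus\dots\oplus a_n$ for the decreasing rearrangement of a sum of disjointly supported copies of them.

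\begin{definition}
Let $0<p\le1$. A \emph{symmetric $p$-normed function space} is a linear space $E\subset S(0,\infty)$ with a quasi-norm such that
\begin{enumerate}
\item $\|f+g\|_E^p\le\|f\|_E^p+\|g\|_E^p$ for all $f,g\in E$;
\item if $g\in E$ and $f^*\le g^*$, then $f\in E$ and $\|f\|_E\le\|g\|_E$.
\end{enumerate}
It is \emph{$p$-Banach} if it is complete. Sequence spaces $E\subset\ell_\infty$ are defined in the same way.
\end{definition}

Since $\Omega$ and $(0,\infty)$ are isomorphic measure spaces, we also regard $E$ as a space of functions on $\Omega$. Let $L_{\log_+}$ be the class of $f\in S(0,\infty)$ with $\int_0^1\log_+f^*<\infty$. For $u,v\in L_{\log_+}$, the notation $u\lsub v$ means that $\int_0^t\log u^*\le\int_0^t\log v^*$ for all $t>0$.

Throughout, $\tau$ is a faithful normal semifinite trace on $\M$, and $S(\M,\tau)$ is the algebra of $\tau$-measurable operators. We use the elementary properties of $\mu$ from \cite{FK} freely, in particular
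\begin{equation}\label{eq:basic}
 \mu(s+t;x+z)\le\mu(s;x)+\mu(t;z),\qquad
 \int_0^t\mu(x+z)\le\int_0^t\mu(x)+\int_0^t\mu(z),
\end{equation}
and $\mu(\bigoplus_ix_i)=\bigoplus_i\mu(x_i)$. We also need Weyl's inequality \cite[Theorem~4.2]{DDSZ}: for $x,z\in\M$,
\begin{equation}\label{eq:weyl}
 \mu(xz)\lsub\mu(x)\mu(z).
\end{equation}

Suppose that $\tau(1)=d\delta<\infty$ with $d\in\mathbb N$. A \emph{$\delta$-step operator} is an operator $\sum_{j=1}^d\beta_je_j$, where $\beta_1\ge\dots\ge\beta_d\ge0$ and the $e_j$ are mutually orthogonal projections of trace $\delta$.

\begin{lemma}\label{lem:approx}
Let $x_1,\dots,x_n\in S(\M,\tau)$. There are a decreasing function $y\ge\mu(\sum_ix_i)$ and, for each $l\ge1$, $\delta_l$-step operators $b_1^l,\dots,b_n^l$ in an atomless algebra with a finite trace, such that $\mu(b_i^l)\le\mu(x_i)$ and $\mu(\sum_ib_i^l)\to y$ almost everywhere.
\end{lemma}

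\begin{proof}
After tensoring with $L_\infty(0,1)$, we may assume that $\M$ is atomless. Let $x=\sum_ix_i$ have polar decomposition $v|x|$. Put $c_i=(\operatorname{Re}v^*x_i)_+$ and $c=\sum_ic_i$. Then $|x|=\sum_i\operatorname{Re}v^*x_i\le c$. For any $z\in S(\M,\tau)$ and $s>0$, the spectral projections $e^{\operatorname{Re}z}(s,\infty)$ and $e^{|z|}[0,s]$ have zero meet. Hence $\mu((\operatorname{Re}z)_+)\le\mu(z)$, and so $\mu(c_i)\le\mu(x_i)$. Set $y=\mu(c)$.

The projections $q$ of finite trace which lie under some $e^c[0,k]$ form an increasing net with supremum $1$. Along this net $\mu(qcq)=\mu(c^{1/2}qc^{1/2})\uparrow y$; see \cite[Section~1]{DDP}. Choose an increasing sequence $q_l$ for which convergence holds at all rational points, and hence everywhere. The operators $c_i^l=q_lc_iq_l$ are bounded.

Take $d\in\mathbb N$ and $\delta=\tau(q_l)/d$. By the spectral theorem in the atomless algebra $q_l\M q_l$, there is a $\delta$-step operator $b_i^l\le c_i^l$ with values $\mu(j\delta;c_i^l)$, and $\tau(c_i^l-b_i^l)\le\delta\|c_i^l\|_\infty$. For large $d$, the nonnegative function $\mu(q_lcq_l)-\mu(\sum_ib_i^l)$ therefore has integral at most $2^{-l}$. These functions tend to $0$ almost everywhere.
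\end{proof}

\begin{definition}
For decreasing functions $y,a_1,\dots,a_n$, we write $y\tf(a_1,\dots,a_n)$ if
\begin{equation}\label{eq:TF}
 \int_0^Ty\Big(s+\sum_{i=1}^nu_i(s)\Big)\,ds\le\sum_{i=1}^n\int_0^Ta_i\big(s+u_i(s)\big)\,ds
\end{equation}
for all $T>0$ and all nondecreasing right-continuous functions $u_i:[0,T)\to[0,\infty)$ with finitely many values.
\end{definition}

Clearly $a\tf(a)$. Applying \eqref{eq:TF} twice gives a substitution rule:
\begin{equation}\label{eq:subst}
 y\tf(w_1,w_2)\ \text{ and }\ w_i\tf(a_{ij})_j\ \ (i=1,2)\quad\Longrightarrow\quad y\tf(a_{ij})_{i,j}.
\end{equation}
Taking $u_1=u_2=t$ and letting $T\to0$, we also get
\begin{equation}\label{eq:dil}
 y\tf(a_1,a_2)\quad\Longrightarrow\quad y(2t)\le a_1(t)+a_2(t).
\end{equation}

The next result is due to Thompson and Freede \cite{TF} for matrices; see \cite{BL,Harada} for versions in von Neumann algebras. We include a proof of the form that we need.

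\begin{proposition}\label{prop:TF}
If $x_1,\dots,x_n\in S(\M,\tau)$, then $\mu(\sum_ix_i)\tf(\mu(x_1),\dots,\mu(x_n))$.
\end{proposition}

\begin{proof}
Fix $T$ and $u_1,\dots,u_n$. By Lemma~\ref{lem:approx} and Fatou's lemma, we may assume that the $x_i$ are bounded and positive, and that $\M$ is atomless with a finite trace. After adding a direct summand, we may also assume that $\tau(1)>T+\sum_i\max u_i$. Put $x=\sum_ix_i$.

We use induction on the total number of jumps of the $u_i$, counting $u_i(0)>0$ as a jump at $0$. If there are none, \eqref{eq:TF} follows from \eqref{eq:basic}. Otherwise, consider an earliest jump. Say that it belongs to $u_1$, occurs at $s_0$, and has size $\delta$.

Choose a projection $e$ of trace $s_0+\delta$ which commutes with $x_1$ and carries the top part of its spectrum, so that $\mu(t;x_1(1-e))=\mu(t+s_0+\delta;x_1)$. In the same way, choose a projection $f$ of trace $s_0$ carrying the top part of the spectrum of $x$. Since $\tau(e\wedge(1-f))\ge\delta$, there is a projection $r\le e\wedge(1-f)$ of trace $\delta$. Let $q=1-r$.

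We have $qx_1q=(e-r)x_1(e-r)+x_1(1-e)$ and $\tau(e-r)=s_0$. Hence
\[
 \mu(t;qx_1q)\le\mu(t+\delta;x_1)\qquad(t\ge s_0).
\]
Next, $f\le q$, and $x-x^{1/2}qx^{1/2}$ has support of trace at most $\delta$. Hence
\[
 \mu(t;qxq)\ge\mu(t;x)\quad(t<s_0),\qquad \mu(t;qxq)\ge\mu(t+\delta;x)\quad(t>0).
\]
Also $\mu(qx_iq)\le\mu(x_i)$ for all $i$. Now replace $\M$ by $q\M q$, each $x_i$ by $qx_iq$, and $u_1$ by $u_1-\delta\chi_{[s_0,T)}$. All the $u_i$ vanish on $[0,s_0)$, so the estimates above show that the left side of \eqref{eq:TF} does not decrease and the right side does not increase. The condition on $\tau(1)$ is preserved, and there is one jump fewer.
\end{proof}

The following fact goes back to \cite{Kalton,Fack}. We record it with an explicit constant.

\begin{lemma}\label{lem:stable}
Let $E$ be a symmetric $p$-Banach function space. Then $E\subset L_{\log_+}$. If $v\in E$ and $u\lsub v$, then $u\in E$ and $\|u\|_E^p\le16\|v\|_E^p$.
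\end{lemma}

\begin{proof}
Let $\theta=4^{-1/p}$ and $G(t)=\sum_{k\ge1}\theta^kv^*(2^{-k}t)$. The function $v^*(2^{-k}\cdot)$ is a disjoint sum of $2^k$ copies of $v^*$. So the series converges in $E$, and $\|G\|_E^p\le\|v\|_E^p$. On $(2^{-k}t,2^{1-k}t]$ we have $v^*\le\theta^{-k}G(t)$. This shows that $v\in L_{\log_+}$. Since $\sum_kk2^{-k}=2$, it also gives
\[
 u^*(t)\le\exp\Big(\frac1t\int_0^t\log v^*\Big)\le\theta^{-2}G(t).\qedhere
\]
\end{proof}

\section{Proofs of the main results}

\subsection{Construction of commutative models for finite sequences}

Vectors in $\R^d$ are viewed as functions on the set of \emph{positions} $\{1,\dots,d\}$ and are ordered coordinatewise. We write $v(K)=\sum_{t\in K}v(t)$, and $\mathbf e_t$ denotes the $t$-th unit vector.

\begin{lemma}\label{lem:greedy}
Let $a\le h$ be nonincreasing vectors in $\R^d_+$. Let $V$ be the set of rearrangements $v$ of $a$ with $v\le h$. Put $P=\operatorname{conv}V$ and $\rho(K)=\max_{v\in V}v(K)$.
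\begin{enumerate}
\item Every edge of $P$ is parallel to some $\mathbf e_s-\mathbf e_t$.
\item For $c\in\R^d_+$, we have $\max_{v\in P}\langle c,v\rangle=\int_0^\infty\rho(\{c>r\})\,dr$.
\item Let $K=\{k_1<\dots<k_m\}$. If $1\le j_1<\dots<j_m\le d$ and $a(j_s)\le h(k_s)$ for all $s$, then $\sum_sa(j_s)\le\rho(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a position $t$ \emph{admissible} for $j$ if $a(j)\le h(t)$. Fix a linear order $\sigma$ on the positions. For $j=1,\dots,d$ in turn, place $a(j)$ at the $\sigma$-first free admissible position. Such a position exists, because $1,\dots,j$ are all admissible for $j$. We obtain a vector $v^\sigma\in V$.

We claim that $v^\sigma$ maximizes $\langle c,\cdot\rangle$ over $V$ for every $c\in\R^d$ which is nonincreasing along $\sigma$. Suppose that an optimal placement agrees with the greedy one for all indices below $j$, but puts $a(j)$ at $t'$ instead of the greedy position $t$. Then $c(t)\ge c(t')$, and $t$ is occupied by some $a(j')$ with $j'>j$. Exchange these two entries. The new placement is admissible, since $a(j')\le a(j)\le h(t')$. The value changes by $(a(j)-a(j'))(c(t)-c(t'))\ge0$. The claim follows by induction on $j$.

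If $c\ge0$ is nonincreasing along $\sigma$, then so are all the indicators $\chi_{\{c>r\}}$. This proves (2).

If $c$ has distinct coordinates, then one vector $v^\sigma$ maximizes all functionals near $c$, so the maximizer of $c$ over $P$ is unique. Given an edge with direction $w$, the functionals which are maximized exactly on this edge form a nonempty relatively open subset of the hyperplane $w^\perp$. This subset is covered by the finitely many hyperplanes $\{c(s)=c(t)\}$, so $w^\perp$ is one of them. This proves (1).

For (3), choose $\sigma$ so that the positions of $K$ come first. We show by induction that at least $s$ of the entries $a(1),\dots,a(j_s)$ are placed in $K$. At least $s-1$ entries are placed in $K$ before step $j_s$. If there are exactly $s-1$, then one of $k_1,\dots,k_s$ is free. It is admissible for $j_s$, so $a(j_s)$ is placed in $K$. Thus the $s$-th entry placed in $K$ is at least $a(j_s)$, and $v^\sigma(K)\ge\sum_sa(j_s)$.
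\end{proof}

\begin{lemma}\label{lem:round}
Let $P_1,\dots,P_m\subset\{v\in\R^d:0\le v\le h\}$ be polytopes, each edge of which is parallel to some $\mathbf e_s-\mathbf e_t$. For every $z\in P_1+\dots+P_m$, there are vertices $v_i$ of $P_i$ with $|z-\sum_iv_i|\le h$.
\end{lemma}

\begin{proof}
Write $z=\sum_ig_i$ with $g_i\in P_i$. We move the points $g_i$ until all of them are vertices.

At a given stage, let $F_i$ be the smallest face of $P_i$ containing $g_i$, and let $L_i$ be the linear space parallel to $F_i$. Let $T_i$ be the set of coordinates which are not constant on $F_i$, and let $T$ be the set of coordinates which belong to at least two of the $T_i$. The space $L_i$ is spanned by edge directions. Hence $\dim L_i\ge|T_i|/2$, and every vector in $L_i$ has coordinate sum zero.

Suppose that some $g_i$ is not a vertex. We claim that the system
\[
 \sum_iw_i(t)=0\qquad(t\in T)
\]
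has a nonzero solution $(w_i)\in\prod_iL_i$. The number of unknowns is at least $\frac12\sum_i|T_i|\ge|T|$. If $T\ne\bigcup_iT_i$, this last inequality is strict. If $T=\bigcup_iT_i$, then $T$ is nonempty and the equations are dependent, because their sum vanishes identically. The claim follows in both cases.

Move $(g_i)$ in the direction $(w_i)$ until some $g_i$ reaches the relative boundary of $F_i$. Then $\sum_i\dim F_i$ decreases, and the sets $T_i$ and $T$ can only shrink. After finitely many steps, all the $g_i$ are vertices.

Fix a coordinate $t$. As long as $t\in T$, the equality $\sum_ig_i(t)=z(t)$ is preserved. From the first stage at which $t\notin T$, at most one of the numbers $g_i(t)$ ever changes, and it stays in $[0,h(t)]$. So the final error at $t$ is at most $h(t)$.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $y,a_1,\dots,a_n\in\R^d_+$ be nonincreasing. Suppose that
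\begin{equation}\label{eq:TFd}
 \sum_{s=1}^my\Big(s+\sum_iu_i(s)\Big)\le\sum_i\sum_{s=1}^ma_i\big(s+u_i(s)\big)
\end{equation}
whenever $u_i:\{1,\dots,m\}\to\{0,1,2,\dots\}$ are nondecreasing and $m+\sum_iu_i(m)\le d$. Let $h(1)\ge\dots\ge h(d)$ be the $d$ largest of the $nd$ numbers $a_i(j)$. Then, for every $N\ge1$, there are rearrangements $v_{ik}\le h$ of $a_i$, $1\le k\le N$, such that
\[
 Ny\le\sum_{i,k}v_{ik}+h.
\]
If moreover $\sum_ty(t)=\sum_{i,j}a_i(j)$, they can be chosen so that $|Ny-\sum_{i,k}v_{ik}|\le h$.
\end{proposition}

\begin{proof}
We have $a_i\le h$. Let $P_i$ and $\rho_i$ be given by Lemma~\ref{lem:greedy} for the pair $(a_i,h)$. We first prove that
\begin{equation}\label{eq:rank}
 y(K)\le\sum_i\rho_i(K)\qquad\text{for every }K=\{k_1<\dots<k_m\}.
\end{equation}
Define
\[
 n_i(r)=\#\{j:a_i(j)>h(k_r)\},\qquad u_i(s)=\max_{1\le r\le s}\big(n_i(r)+1-r\big).
\]
Both functions are nonnegative and nondecreasing. By the definition of $h$, we have $\sum_in_i(r)\le k_r-1$.

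Fix $s$. Let the maximum defining $u_i(s)$ be attained at $r_i$, and let $r=r_{i_0}$ be the largest of the $r_i$. Then $u_i(s)\le n_i(r)$ for all $i$, and $u_{i_0}(s)=n_{i_0}(r)+1-r$. Therefore
\[
 \sum_iu_i(s)\le\sum_in_i(r)+1-r\le k_r-r\le k_s-s.
\]
In particular, the $u_i$ may be used in \eqref{eq:TFd}. Also $s+u_i(s)>n_i(s)$, so $a_i(s+u_i(s))\le h(k_s)$. By \eqref{eq:TFd} and Lemma~\ref{lem:greedy}(3),
\[
 y(K)\le\sum_sy\Big(s+\sum_iu_i(s)\Big)\le\sum_i\sum_sa_i\big(s+u_i(s)\big)\le\sum_i\rho_i(K).
\]
This proves \eqref{eq:rank}.

By \eqref{eq:rank} and Lemma~\ref{lem:greedy}(2), we have $\langle c,y\rangle\le\max\{\langle c,z\rangle:z\in\sum_iP_i\}$ for all $c\in\R_+^d$. By separation, $y$ belongs to the closed convex set $\sum_iP_i-\R^d_+$. That is, $y\le z$ for some $z\in\sum_iP_i$. Under the additional assumption, $y$ and $z$ have the same coordinate sum, so $y=z$. Finally, apply Lemma~\ref{lem:round} to the point $Nz$ and to the family in which each $P_i$ is repeated $N$ times.
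\end{proof}

\subsection{Sums of measurable operators}

We use the compactness theorem for Young measures \cite{Ball} in the following form. Let $F^l:(0,\infty)\to[0,\infty)^m$ be measurable, with $\sup_l|F^l(t)|<\infty$ for all $t$. Then there are a subsequence and a measurable map $F:\Omega\to[0,\infty)^m$ such that
\begin{equation}\label{eq:young}
 \int_0^T\varphi(t,F^l(t))\,dt\longrightarrow\int_0^T\!\!\int_0^1\varphi(t,F(t,\omega))\,d\omega\,dt
\end{equation}
for every $T<\infty$ and every bounded $\varphi(t,\xi)$ which is measurable in $t$ and continuous in $\xi$. Here $F(t,\cdot)$ is a jointly measurable realization of the limiting probability measure at $t$; see \cite[Lemma~3.22]{Kallenberg}.

\begin{proposition}\label{prop:cont}
Let $y\tf(a_1,\dots,a_n)$, $h=a_1\oplus\dots\oplus a_n$, and $N\ge1$. There are functions $f_{ik}\ge0$ on $\Omega$ with $f_{ik}^*\le a_i$ such that
\begin{equation}\label{eq:cont}
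 Ny(t)\le\sum_{k=1}^N\sum_{i=1}^nf_{ik}(t,\omega)+h(t)\qquad\text{almost everywhere.}
\end{equation}
Consequently, if the $a_i$ belong to a symmetric $p$-normed function space $E$, then $y\in E$ and
\begin{equation}\label{eq:pbound}
 \|y\|_E^p\le\frac{N+1}{N^p}\sum_{i=1}^n\|a_i\|_E^p.
\end{equation}
\end{proposition}

\begin{proof}
For $l\ge1$, put $\delta=1/l$, $d=l^2$, and
\[
 a_i^l(j)=a_i(j\delta),\qquad y^l(j)=y((j+n)\delta)\qquad(1\le j\le d).
\]
These vectors satisfy \eqref{eq:TFd}. To see this, apply \eqref{eq:TF} with $T=m\delta$ and with the functions equal to $\delta(1+u_i(s))$ on $[(s-1)\delta,s\delta)$, and use the monotonicity of $y$ and $a_i$. Let $h^l$ and $v^l_{ik}$ be the vectors given by Proposition~\ref{prop:finite}.

Identify a vector with the step function which takes its $j$-th value on the interval $[(j-1)\delta,j\delta)$ and vanishes on $[l,\infty)$. Then $a_i^l\le a_i$ and $h^l\le h$, so
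\[
 v_{ik}^l\le h,\qquad(v_{ik}^l)^*\le a_i,\qquad Ny^l\le\sum_{i,k}v^l_{ik}+h.
\]
Moreover, $y^l\to y$ pointwise, by right continuity. Apply \eqref{eq:young} to $F^l=(v^l_{ik})_{i,k}$, and write $F=(f_{ik})_{i,k}$.

First take $\varphi(t,\xi)=\phi(\xi_{ik})$, where $\phi$ is continuous and $0\le\phi\le\chi_{(s,\infty)}$. The left side of \eqref{eq:young} is at most $|\{a_i>s\}|$. Taking the supremum over $\phi$ and $T$ gives $|\{f_{ik}>s\}|\le|\{a_i>s\}|$. Hence $f_{ik}^*\le a_i$.

Next take $\varphi(t,\xi)=\min\{1,(Ny(t)-h(t)-\sum_{i,k}\xi_{ik})_+\}$. We have
\[
 \varphi(t,F^l(t))\le\min\{1,N|y(t)-y^l(t)|\}\longrightarrow0.
\]
So the right side of \eqref{eq:young} vanishes for every $T$, which proves \eqref{eq:cont}.

Finally, $\|h\|_E^p\le\sum_i\|a_i\|_E^p$. Thus \eqref{eq:pbound} follows from \eqref{eq:cont} and the $p$-triangle inequality for functions on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:model}, parts (1) and (2)]
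Inequality \eqref{eq:model} follows from Propositions~\ref{prop:TF} and~\ref{prop:cont}.

If $\M=B(H)$, singular value functions are constant on the intervals $[j-1,j)$. So Proposition~\ref{prop:TF} shows that the first $d$ singular values of $\sum_ix_i$ and of the $x_i$ satisfy \eqref{eq:TFd}. For positive $d\times d$ matrices the totals agree, by additivity of the trace, and Proposition~\ref{prop:finite} gives part (1).

For general $x_i\in B(H)$, apply Proposition~\ref{prop:finite} for every $d$ and extend the resulting vectors by zeros. They are bounded by $\max_i\|x_i\|_\infty$, so along a subsequence they converge coordinatewise to sequences $f_{ik}$. The required inequality passes to the limit. So does the bound on the number of entries greater than any given $s$, which gives $f_{ik}^*\le\mu(x_i)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:p}]
For function spaces, combine Proposition~\ref{prop:TF} with \eqref{eq:pbound}. For sequence spaces, apply the $p$-triangle inequality to the sequence version of \eqref{eq:model}. In both cases,
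\[
 x\longmapsto\inf\Big\{\Big(\sum_{i=1}^n\|x_i\|_E^p\Big)^{1/p}:\ n\ge1,\ x=\sum_{i=1}^nx_i\Big\}
\]
is therefore an equivalent $p$-norm on the operator space.
\end{proof}

\subsection{Construction of a logarithmically monotone $p$-norm}

The following lemma lets us interchange addition and logarithmic submajorization.

\begin{lemma}\label{lem:swap}
Let $x_1,x_2\in S(\M,\tau)$, and let $g_1,g_2\in L_{\log_+}$ be decreasing functions with $\mu(x_i)\lsub g_i$. There is a decreasing function $w\in L_{\log_+}$ such that
\[
 \mu(x_1+x_2)\lsub w\qquad\text{and}\qquad w\tf(g_1,g_2).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Suppose that $\tau(1)=d\delta$ and that $x_i=\sum_{j=1}^d\beta_{ij}e_{ij}$ are $\delta$-step operators. Given $\varepsilon>0$, we find $w$ with $\mu(x_1+x_2)\lsub w\tf(g_1+\varepsilon,g_2+\varepsilon)$.

For $\xi=(\xi_{ij})\in\R^{2\times d}$ and $0<t\le d\delta$, put
\[
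 Y(\xi)=\sum_{i,j}\exp(\xi_{ij})\,e_{ij},\qquad\ell_t(\xi)=\int_0^t\log\mu(s;Y(\xi))\,ds.
\]
The function $\ell_t$ is Lipschitz and nondecreasing in each variable. It is also convex. Indeed, let $W(\xi)\in M_2(\M)$ have zero second row, and first row with entries $\sum_j\exp(\xi_{ij}/2)\,e_{ij}$, $i=1,2$. Then
\[
 W(\xi)W(\xi')^*=Y\Big(\frac{\xi+\xi'}2\Big)\oplus0,\qquad\mu(W(\xi))=\mu(Y(\xi))^{1/2}.
\]
So \eqref{eq:weyl} gives midpoint convexity of $\ell_t$.

For $\omega\in(0,1)$, let $\gamma_{ik}(\omega)=\log\big(g_i((k-1+\omega)\delta)+\varepsilon\big)$, and let $\bar\gamma_{ik}=\int_0^1\gamma_{ik}$. These integrals are finite. The hypothesis gives
\[
 \sum_{j\le m}\log\beta_{ij}\le\sum_{k\le m}\bar\gamma_{ik}\qquad(1\le m\le d).
\]
By the standard description of weak majorization \cite{MOA}, the vector $(\log\beta_{ij})_j$ is dominated coordinatewise by a convex combination of rearrangements of $(\bar\gamma_{ik})_k$. Entries equal to $-\infty$ may first be replaced by a sufficiently negative number. Thus there are random permutations $\pi_1,\pi_2$, independent of the uniform variable $\omega$, such that $\xi_{ij}=\gamma_{i,\pi_i(j)}(\omega)$ satisfies $\mathbb E\xi_{ij}\ge\log\beta_{ij}$. By Jensen's inequality,
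\begin{equation}\label{eq:jensen}
 \int_0^t\log\mu(s;x_1+x_2)\,ds\le\ell_t(\mathbb E\xi)\le\mathbb E\,\ell_t(\xi).
\end{equation}

Let $\Sigma$ be the underlying probability space. Regard $Y(\xi)$ as a single operator affiliated with $\M\mathbin{\bar\otimes}L_\infty(\Sigma)$, and let $w$ be its singular value function. This operator is a sum of two operators whose singular value functions are $(g_i+\varepsilon)\chi_{(0,d\delta)}$, $i=1,2$. Hence $w\tf(g_1+\varepsilon,g_2+\varepsilon)$ by Proposition~\ref{prop:TF}.

The function $w$ is the decreasing rearrangement of $\mu(s;Y(\xi))$, viewed as a function on $(0,d\delta)\times\Sigma$. The set $(0,t)\times\Sigma$ has measure $t$, so $\mathbb E\,\ell_t(\xi)\le\int_0^t\log w$. Together with \eqref{eq:jensen}, this gives $\mu(x_1+x_2)\lsub w$; for $t>d\delta$ the integral on the left is $-\infty$.

\emph{Step 2.} In general, take $y$ and $b_i^l$ from Lemma~\ref{lem:approx}, and put $y_l=\mu(b_1^l+b_2^l)$. Step 1 gives decreasing functions $w_l$ with
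\[
 y_l\lsub w_l\tf(g_1+1/l,\,g_2+1/l).
\]
By \eqref{eq:dil}, $w_l(t)\le g_1(t/2)+g_2(t/2)+2$, and this majorant belongs to $L_{\log_+}$. By Helly's selection theorem, we may assume that $w_l$ converges almost everywhere to a decreasing function $w\in L_{\log_+}$. Fatou's lemma gives $w\tf(g_1,g_2)$.

Fix $t,r>0$, and let $t_0=\min\{t,|\{y_l>r\}|\}$. Then
\[
 \int_0^t\log\max(y_l,r)=\int_0^{t_0}\log y_l+(t-t_0)\log r\le\int_0^t\log\max(w_l,r).
\]
Let $l\to\infty$, using Fatou's lemma on the left and dominated convergence on the right. Then let $r\downarrow0$. We obtain $y\lsub w$. Since $\mu(x_1+x_2)\le y$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:renorm}]
For $f\in E$, define
\[
 \|f\|_\circ^p=\inf\Big\{\sum_{j=1}^n\|a_j\|_E^p:\ f\lsub w\tf(a_1,\dots,a_n)\Big\}.
\]
The infimum is taken over all $n$ and all decreasing functions $w,a_1,\dots,a_n\in E$. The choice $w=a_1=f^*$ gives $\|f\|_\circ\le\|f\|_E$. For any admissible choice, Lemma~\ref{lem:stable} and \eqref{eq:pbound} with $N=1$ give
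\[
 \|f\|_E^p\le16\|w\|_E^p\le32\sum_j\|a_j\|_E^p.
\]
Thus $\|f\|_E^p\le32\|f\|_\circ^p$. Homogeneity is clear. Property (1) follows from Lemma~\ref{lem:stable} and the transitivity of $\lsub$, and it implies that $\|\cdot\|_\circ$ is symmetric.

To prove (2), let $\mu(x_i)\lsub w_i\tf(a_{ij})_j$ be admissible choices for $i=1,2$. Lemma~\ref{lem:swap} gives $w$ with $\mu(x_1+x_2)\lsub w\tf(w_1,w_2)$. Then $w\in E$ by Proposition~\ref{prop:cont}, and $w\tf(a_{ij})_{i,j}$ by \eqref{eq:subst}. Hence
\[
 \|\mu(x_1+x_2)\|_\circ^p\le\sum_j\|a_{1j}\|_E^p+\sum_j\|a_{2j}\|_E^p.
\]
Taking infima proves (2). The case $\M=L_\infty(0,\infty)$ shows that $\|\cdot\|_\circ$ is a $p$-norm on $E$.
\end{proof}

\subsection{First example: sharpness of the error term}

For $m\ge2$ and $0<\varepsilon<1$, choose $m$ unit vectors in $\mathbb C^m$ whose pairwise inner products all equal $1-\varepsilon$. The sum of the corresponding rank-one projections has the same eigenvalues as their Gram matrix, namely
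\begin{equation}\label{eq:gram}
 m-(m-1)\varepsilon,\ \varepsilon,\ \dots,\ \varepsilon.
\end{equation}

\begin{proof}[Proof of the last assertion of Theorem~\ref{thm:model}]
Suppose that \eqref{eq:model} holds with $\theta/N$ as the coefficient of the last term, where $0\le\theta<1$. Apply it to these $m$ projections, with $\theta/N<\varepsilon<1/N$. The singular value function of their direct sum is $\chi_{(0,m)}$.

Each of the $mN$ functions $f_{ik}$ is bounded by $1$ and has support of measure at most $1$. Almost every point of $(1,m)\times(0,1)$ must lie in one of these supports. Hence the integral of $\sum_{i,k}f_{ik}$ over $(0,1)\times(0,1)$ is at most $mN-(m-1)$. Integrating the inequality over this square gives
\[
 m-(m-1)\varepsilon\le m-\frac{m-1-\theta}N,
\]
which is false for large $m$. The matrix and sequence versions imply the version on $\Omega$ for this example, so they are sharp as well.
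\end{proof}

\subsection{Second example: failure of the $p$-triangle inequality}

We repeat the first example at many widely separated scales, one for each choice of $m$ summands out of $n$. This prevents a few summands from doing the work of the others.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:p}]
The case $p=1$ is trivial, so let $p<1$. We work on $(0,\infty)$ or on $\mathbb N$; the argument is the same. Fix an integer $m>2^{3+1/p}$. Let $n=m^3$, and fix an integer $R\ge2(m+2)(2n)^{1/p}$. List all $m$-element subsets of $\{1,\dots,n\}$ as $S_1,\dots,S_L$.

For each $l$, let $(q_{il})_{i\in S_l}$ be the projections from \eqref{eq:gram} with $\varepsilon=\frac12$, and let $q_{il}=0$ for $i\notin S_l$. Define the matrices
\[
 x_i=\bigoplus_{l=1}^LR^{-l}\,q_{il}\otimes1_{R^{2l}},
\]
where $1_k$ is the identity matrix of size $k$. Let $y=\mu(\sum_ix_i)$. For each $l$,
\begin{align*}
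 y&=\tfrac{m+1}2R^{-l}&&\text{on a set $B_l$ of measure $R^{2l}$},\\
 y&=\tfrac12R^{-l}&&\text{on a set $C_l$ of measure $(m-1)R^{2l}$}.
\end{align*}

Let $\mathcal G_i$ be the set of functions $\sum_{l:\,i\in S_l}R^{-l}\chi_{D_l}$, where the sets $D_l$ are disjoint and $|D_l|\le R^{2l}$. Define
\[
 \|f\|_E^p=\inf\Big\{\sum_\nu\lambda_\nu^p:\ |f|\le\sum_\nu\lambda_\nu g_\nu,\ \lambda_\nu\ge0,\ g_\nu\in\bigcup_i\mathcal G_i\Big\},
\]
where countable sums are allowed. Let $E$ be the set on which this quantity is finite. Since $\sum_\nu\lambda_\nu\le(\sum_\nu\lambda_\nu^p)^{1/p}$, the space $E$ embeds continuously into $L_1\cap L_\infty$. The functional $\|\cdot\|_E^p$ is countably subadditive, so $E$ is a $p$-Banach space.

The space $E$ is symmetric. Indeed, let $f^*\le f_1^*$ with $f_1\in E$, and let $\eta>0$. Matching level sets from the top down gives a measure-preserving injection $\sigma$ on the support of $f$ such that $|f|\le(1+\eta)|f_1|\circ\sigma$. Composition with $\sigma$, followed by extension by zero, preserves each $\mathcal G_i$.

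Since $\mu(x_i)\in\mathcal G_i$, we have
\begin{equation}\label{eq:small}
 \sum_{i=1}^n\|x_i\|_E^p\le n.
\end{equation}

To estimate $\|y\|_E$ from below, consider a cover $y\le\sum_\nu\lambda_\nu g_\nu$ with $\sum_\nu\lambda_\nu^p\le2n$. Partition the indices $\nu$ into sets $J_1,\dots,J_n$ so that $g_\nu\in\mathcal G_i$ for $\nu\in J_i$. For $0\le\theta\le1$, put
\[
 \phi_\theta(i)=\sum_{\nu\in J_i}\max\big\{\theta\lambda_\nu,\ \min(\lambda_\nu,\tfrac12)\big\}.
\]

Fix $l$. Let $g_\nu'$ be the part of $g_\nu$ on which it equals $R^{-l}$, and let $e=\sum_\nu\lambda_\nu(g_\nu-g'_\nu)$. The higher levels of $g_\nu$ have integral at most $2R^{l-1}$, and its lower levels are bounded by $R^{-l-1}$. Hence
\[
 \int_{B_l\cup C_l}e\le(2n)^{1/p}(m+2)R^{l-1}\le\tfrac12R^l.
\]
On $B_l$ we have $\theta y\le e+\sum_\nu\theta\lambda_\nu g'_\nu$. On $C_l$ we have $y\le e+\sum_\nu\min(\lambda_\nu,\frac12)g'_\nu$, because $y=\frac12R^{-l}$ there. Each $g_\nu'$ has integral at most $R^l$, and it vanishes if $\nu\in J_i$ with $i\notin S_l$. Integrating the two inequalities, adding them, and dividing by $R^l$, we get
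\[
 \sum_{i\in S_l}\phi_\theta(i)\ge\theta\,\frac{m+1}2+\frac{m-1}2-\frac12\ge m\,\frac{1+\theta}2-1.
\]
This holds for every $m$-element set $S_l$. So, for each $\theta$, at most $m-1$ indices $i$ violate
\begin{equation}\label{eq:good}
 \phi_\theta(i)\ge\frac{1+\theta}2-\frac1m.
\end{equation}
Consequently, at least $n-m^2$ indices satisfy \eqref{eq:good} for all $\theta\in\{0,\frac1m,\dots,1\}$.

Let $i$ be such an index, and put $c_i=\sum_{\nu\in J_i}\lambda_\nu^p$. Let $\alpha$ be the largest coefficient $\lambda_\nu$ with $\nu\in J_i$, and let $\beta$ be the sum of the remaining ones. There are three cases.

If $\alpha>2^{1/p}$, then $c_i>2$.

If $\alpha\le\frac12$, then $\lambda_\nu^p\ge2^{1-p}\lambda_\nu$ for all $\nu\in J_i$. So \eqref{eq:good} with $\theta=1$ gives $c_i\ge2^{1-p}(1-1/m)$.

If $\frac12<\alpha\le2^{1/p}$, choose $\theta\in\{0,\frac1m,\dots,1\}$ with $\frac1{2\alpha}-\frac1m<\theta\le\frac1{2\alpha}$. Then $\phi_\theta(i)\le\frac12+\beta$, so \eqref{eq:good} gives $\beta\ge\frac1{4\alpha}-\frac2m$. Therefore
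\[
 c_i\ge\alpha^p+\beta^p\ge2(\alpha\beta)^{p/2}\ge2\Big(\frac14-\frac{2^{1+1/p}}m\Big)^{p/2}.
\]

In every case $c_i\ge c(m)$, where $c(m)\le2$ depends only on $m$ and $p$, and $c(m)\to2^{1-p}$ as $m\to\infty$. Covers with $\sum_\nu\lambda_\nu^p>2n$ satisfy the resulting bound trivially. Thus
\[
 \Big\|\sum_{i=1}^nx_i\Big\|_E^p\ge(n-m^2)\,c(m).
\]
Together with \eqref{eq:small}, this gives $\kappa_p\ge(1-1/m)\,c(m)$. Letting $m\to\infty$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} J.~M. Ball, \emph{A version of the fundamental theorem for Young measures}, in: PDEs and continuum models of phase transitions, Lecture Notes in Phys. 344, Springer, 1989, 207--215.

\bibitem{BL} H.~Bercovici and W.~S. Li, \emph{Inequalities for eigenvalues of sums in a von Neumann algebra}, Oper. Theory Adv. Appl. 127, Birkh\"auser, 2001, 113--126.

\bibitem{DDP} P.~G. Dodds, T.~K. Dodds, and B.~de Pagter, \emph{Noncommutative K\"othe duality}, Trans. Amer. Math. Soc. 339 (1993), 717--750.

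\bibitem{DDSZ} P.~G. Dodds, T.~K. Dodds, F.~A. Sukochev, and D.~Zanin, \emph{Logarithmic submajorization, uniform majorization and H\"older type inequalities for $\tau$-measurable operators}, Indag. Math. 31 (2020), 809--830; arXiv:1910.10874.

\bibitem{Edmonds} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, in: Combinatorial structures and their applications, Gordon and Breach, 1970, 69--87.

\bibitem{Fack} T.~Fack, \emph{Sums of commutators in non-commutative Banach function spaces}, J. Funct. Anal. 207 (2004), 358--398.

\bibitem{FK} T.~Fack and H.~Kosaki, \emph{Generalized $s$-numbers of $\tau$-measurable operators}, Pacific J. Math. 123 (1986), 269--300.

\bibitem{Fulton} W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. 37 (2000), 209--249.

\bibitem{Harada} T.~Harada, \emph{Klyachko's theorem in semi-finite von Neumann algebras}, Publ. Res. Inst. Math. Sci. 43 (2007), 1125--1137.

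\bibitem{Huang} J.~Huang, \emph{A logarithmically monotone symmetric norm which is not fully symmetric}, arXiv:2609.20270.

\bibitem{HSXZ} J.~Huang, F.~Sukochev, R.~Xu, and Y.~Zhu, \emph{Norms of multiplication operators: answering Fialkow--Loebl question}, arXiv:2608.18449.

\bibitem{Kallenberg} O.~Kallenberg, \emph{Foundations of modern probability}, 2nd ed., Springer, 2002.

\bibitem{Kalton} N.~J. Kalton, \emph{Spectral characterization of sums of commutators I}, J. Reine Angew. Math. 504 (1998), 115--125.

\bibitem{KS} N.~J. Kalton and F.~A. Sukochev, \emph{Symmetric norms and spaces of operators}, J. Reine Angew. Math. 621 (2008), 81--121.

\bibitem{KPS} S.~G. Kre\u{\i}n, Yu.~I. Petunin, and E.~M. Semenov, \emph{Interpolation of linear operators}, Amer. Math. Soc., 1982.

\bibitem{LST} J.~K. Lenstra, D.~B. Shmoys, and \'E.~Tardos, \emph{Approximation algorithms for scheduling unrelated parallel machines}, Math. Programming 46 (1990), 259--271.

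\bibitem{MOA} A.~W. Marshall, I.~Olkin, and B.~C. Arnold, \emph{Inequalities: theory of majorization and its applications}, 2nd ed., Springer, 2011.

\bibitem{MT} K.~Murota and A.~Tamura, \emph{Shapley--Folkman-type theorem for integrally convex sets}, arXiv:2305.15125.

\bibitem{vN} J.~von Neumann, \emph{Some matrix-inequalities and metrization of matric-space}, Tomsk Univ. Rev. 1 (1937), 286--300.

\bibitem{Popa} N.~Popa, \emph{Symmetric $p$-normed spaces for $0<p\le1$}, Rend. Circ. Mat. Palermo (2), Suppl. 3 (1984), 209--217.

\bibitem{Rotfeld} S.~Yu. Rotfel'd, \emph{Remarks on the singular numbers of a sum of completely continuous operators}, Funct. Anal. Appl. 1 (1967), 252--253.

\bibitem{Suk} F.~Sukochev, \emph{Completeness of quasi-normed symmetric operator spaces}, Indag. Math. 25 (2014), 376--388.

\bibitem{TF} R.~C. Thompson and L.~J. Freede, \emph{On the eigenvalues of sums of Hermitian matrices}, Linear Algebra Appl. 4 (1971), 369--376.

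\bibitem{Xu} Q.~Xu, \emph{Analytic functions with values in lattices and symmetric spaces of measurable operators}, Math. Proc. Cambridge Philos. Soc. 109 (1991), 541--563.

\end{thebibliography}

\end{document}
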